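\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\vecx}{\mathbf{x}}
\newcommand{\vecy}{\mathbf{y}}
\newcommand{\vecz}{\mathbf{z}}
\newcommand{\WR}{\mathrm{WR}}
\newcommand{\bWR}{\underline{\mathrm{WR}}}
\newcommand{\ev}{\mathrm{ev}}

\title{Simple Debordering of Waring Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that every complex form $f$ of degree $d$ and border Waring rank $r$ satisfies
\[
\WR(f)\le (d+1)\cdot e^{4\sqrt r}.
\]
This implies the bound $\WR(f)\le d\cdot r^{10\sqrt r}$ of [Shpilka, 2025] and removes the factor $\log r$ from its exponent. The proof is one induction on the number of variables, and its only tool is Newton interpolation.
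\end{abstract}

\section{Introduction}

A polynomial that can be approximated arbitrarily well by small circuits need not have a small circuit of the same kind. \emph{Debordering} is the problem of bounding the cost of passing from approximate to exact computation.

We consider this problem for depth-$3$ powering circuits, that is, for expressions
\[
f(\vecx)=\ell_1(\vecx)^d+\cdots+\ell_r(\vecx)^d
\]
with linear forms $\ell_i$ over $\C$. The fewest summands needed to express $f$ is its Waring rank $\WR(f)$, and the fewest needed to approximate it is its border Waring rank $\bWR(f)$. The two can differ: for $d\ge2$, the monomial $x_1^{d-1}x_2$ has border Waring rank $2$ and Waring rank $d$.

Forbes \cite{For16} conjectured that the gap is at most polynomial, and Ballico and Bernardi \cite{BB17} conjectured that it is at most a factor of the degree. The known bounds are much weaker. For $f$ of degree $d$ with $\bWR(f)=r$, Dutta, Gesmundo, Ikenmeyer, Jindal, and Lysikov \cite{DGIJL24} showed that $\WR(f)\le d\cdot4^r$, and Shpilka \cite{Shp25} improved this to
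\[
\WR(f)\le d\cdot r^{10\sqrt r}.
\]
We know of no later improvement, and of no other proof of this bound.

The proof in \cite{Shp25} brings a border decomposition into a triangular form by an $\epsilon$-perturbed diagonalization, and then inducts on $r$, using the theorem of \cite{DGIJL24} as the base case. It treats the ranges $d<r-1$ and $d\ge r-1$ separately, and in the second it relies on the structure theory of local decompositions from \cite{DGIJL24}. We give a proof that needs no normal form, no local decompositions and no distinction between low and high degree. It also gives a better bound.

\begin{theorem}\label{thm:main}
Let $d,r\ge1$, and let $f\in\C[\vecx]_d$ have border Waring rank $r$. Then
\[
\WR(f)\le (d+1)\cdot e^{4\sqrt r}.
\]
Consequently, $\WR(f)\le d\cdot r^{10\sqrt r}$.
\end{theorem}

We keep one central idea of \cite{Shp25}: a derivative in a well-chosen direction removes many summands at once, and this can drive an induction. The other ingredients are also known. Passing to the limit in equations that vanish on the approximating points is the principle of border apolarity \cite{BB21}. Separating repeated linear factors by means of an extra variable is the device behind Hartshorne's distractions \cite{Har66}, and it plays here the role of Bini's interpolation \cite{Bin80}. The final estimate is the textbook bound on the generating function of integer partitions \cite[Chapter 14]{Apo76}. Our contribution is to combine these through Newton interpolation, in Lemma~\ref{lem:planes}. Everything we use is proved below.

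Further background on debordering can be found in the survey \cite{DL25}.

\section{Preliminaries}

We use two tuples of variables, $\vecx=(x_1,\ldots,x_n)$ and $\vecz=(z_1,\ldots,z_n)$. A \emph{form} is a homogeneous polynomial, and $\C[\vecx]_d$ is the space of forms of degree $d$; it is zero for $d<0$. Limits are taken coefficientwise. For $p\in\C^n$, let $\ell_p=p_1x_1+\cdots+p_nx_n$, and let $\ev_p$ be the linear functional $P\mapsto P(p)$ on $\C[\vecz]_d$.

\begin{definition}[Waring Rank and Border Waring Rank]
For $f\in\C[\vecx]_d$ with $d\ge1$, $\WR(f)$ is the least $r$ for which $f$ is a sum of $r$ $d$-th powers of linear forms, and $\bWR(f)$ is the least $r$ for which some sequence of such sums converges to $f$.
\end{definition}

\subsection{Facts from apolarity}

Write $f\in\C[\vecx]_d$ as $f=\sum_{|\alpha|=d}\frac{d!}{\alpha_1!\cdots\alpha_n!}\,f_\alpha\vecx^\alpha$, and define a linear functional $\varphi_f$ on $\C[\vecz]_d$ by $\varphi_f(\vecz^\alpha)=f_\alpha$. The map $f\mapsto\varphi_f$ is a linear isomorphism, and by the multinomial theorem it sends $\ell_p^d$ to $\ev_p$. Hence, if $\bWR(f)\le r$, then $\varphi_f$ has border rank at most $r$ in the following sense.

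\begin{definition}[Border Rank of a Functional]
A linear functional $\varphi$ on $\C[\vecz]_d$ has \emph{border rank at most $r$} if there are scalars $c_{i,\nu}\in\C$ and points $p_{i,\nu}\in\C^n$ such that
\begin{equation}\label{eq:border}
\varphi=\lim_{\nu\to\infty}\ \sum_{i=1}^r c_{i,\nu}\,\ev_{p_{i,\nu}}.
\end{equation}
\end{definition}

The next statement is one direction of the classical apolarity lemma \cite[Lemma 1.15]{IK99}.

\begin{lemma}[Apolarity]\label{lem:apolarity}
Let $f\in\C[\vecx]_d$ with $d\ge1$, and let $H\subset\C^n$ be finite. If $\varphi_f(P)=0$ for every $P\in\C[\vecz]_d$ that vanishes on $H$, then $\WR(f)\le|H|$.
\end{lemma}

\begin{proof}
The functional $\varphi_f$ vanishes on the common kernel of the $\ev_p$, $p\in H$, so it is a linear combination of them. Thus $f=\sum_{p\in H}c_p\ell_p^d$, and each $c_p$ has a $d$-th root in $\C$.
\end{proof}

\section{Simple debordering}

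We prove Theorem~\ref{thm:main} by constructing a small set $H$ for Lemma~\ref{lem:apolarity}. Its points will come from a few planes, in a space with one extra coordinate $z_0$. Throughout, a \emph{plane} is a two-dimensional linear subspace on which $z_0$ is not identically zero. Fix a real number $0<q<1$, to be chosen at the end, and put
\[
B(n,r)=q^{-r}\prod_{k=1}^{n-1}(1-q^k)^{-2}.
\]

\begin{lemma}[Few Planes Suffice]\label{lem:planes}
Let $n,r\ge1$ and $d\ge0$, and let $\varphi$ be a functional on $\C[z_1,\ldots,z_n]_d$ of border rank at most $r$. Then there is a set $\Gamma$ of at most $B(n,r)$ planes in $\C^{n+1}$ such that every $P\in\C[z_0,\ldots,z_n]_d$ that vanishes on all of them satisfies
\[
\varphi\bigl(P|_{z_0=0}\bigr)=0.
\]
\end{lemma}

To see the role of $z_0$, take $f=x_1^{d-1}x_2$. The functional $\varphi_f$ kills all multiples of $z_2^2$, but it does not kill every form that vanishes where $z_2^2$ does. The extra variable splits the double factor. A form that vanishes on the two planes $z_2=0$ and $z_2=z_0$ is divisible by $z_2(z_2-z_0)$, so at $z_0=0$ it becomes a multiple of $z_2^2$.

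\begin{proof}[Proof of Lemma~\ref{lem:planes}]
We use induction on $n$, for all $r$ and $d$ at once. For $n=1$ take $\Gamma=\{\C^2\}$. Now let $n\ge2$, write $\varphi$ as in \eqref{eq:border}, and set
\[
m=n-1,\qquad t=\lceil r/m\rceil,\qquad \vecy=(z_1,\ldots,z_m).
\]

\paragraph{Removing $m$ points at a time.}
Any $m$ points of $\C^n$ lie on a hyperplane through the origin. So for $0\le j<t$ and each $\nu$, we can choose a linear form $h_{j,\nu}$ of norm $1$ that vanishes at the points $p_{i,\nu}$ with $jm<i\le\min\{(j+1)m,r\}$. After passing to a subsequence, $h_{j,\nu}$ converges to a nonzero linear form $h_j$ for every $j$. The lemma is invariant under linear changes of the coordinates $z_1,\ldots,z_n$, so we may assume that the last basis vector lies on none of the hyperplanes $h_j=0$. Multiplying $h_j$ and all the $h_{j,\nu}$ by a common constant, we get
\[
h_j=z_n-\mu_j(\vecy)
\]
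for a linear form $\mu_j$.

The pairing between functionals and forms of degree $d$ is continuous, and $h_{0,\nu}\cdots h_{j-1,\nu}$ vanishes at $p_{i,\nu}$ for $i\le jm$. Hence, for $0\le j\le t$ and $Q\in\C[z_1,\ldots,z_n]_{d-j}$,
\begin{equation}\label{eq:drop}
\varphi(h_0\cdots h_{j-1}Q)=\lim_{\nu\to\infty}\ \sum_{jm<i\le r}c_{i,\nu}\cdot(h_{0,\nu}\cdots h_{j-1,\nu})(p_{i,\nu})\cdot Q(p_{i,\nu}).
\end{equation}
For $j=t$ the sum is empty, so $\varphi$ kills all multiples of $h_0\cdots h_{t-1}$. For $j<t$, equation \eqref{eq:drop} shows that the functional
\[
\varphi_j(Q)=\varphi(h_0\cdots h_{j-1}Q),\qquad Q\in\C[\vecy]_{d-j},
\]
has border rank at most $r-jm$. The induction hypothesis, applied to $\varphi_j$, gives a set $\Gamma_j$ of at most $B(n-1,r-jm)$ planes in the space with coordinates $(z_0,\vecy)$. (If $j>d$, take $\Gamma_j=\emptyset$.)

\paragraph{Lifting the planes.}
Choose $a_0,\ldots,a_{t-1}\in\C$ so that the linear forms
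\[
\lambda_i=\mu_i(\vecy)+a_iz_0
\]
have pairwise distinct restrictions to each plane in $\Gamma_0\cup\cdots\cup\Gamma_{t-1}$. They can be chosen one after another: as $z_0$ is nonzero on each plane, only finitely many values are excluded at each step. Let $\Gamma$ consist of the graphs
\[
\{(v,\lambda_i(v)):v\in\Lambda\}\subset\C^{n+1},\qquad 0\le i\le j<t,\quad \Lambda\in\Gamma_j.
\]
These are planes, and
\[
|\Gamma|\le\sum_{j<t}(j+1)\,B(n-1,r-jm)\le B(n-1,r)\sum_{j\ge0}(j+1)\,q^{jm}=\frac{B(n-1,r)}{(1-q^m)^2}=B(n,r).
\]

\paragraph{Newton interpolation.}
Let $P\in\C[z_0,\ldots,z_n]_d$ vanish on all planes of $\Gamma$. Regard $P$ as a polynomial in $z_n$. Divide it by $z_n-\lambda_0$ with remainder, divide the quotient by $z_n-\lambda_1$, and so on. This gives
\begin{equation}\label{eq:newton}
P=\sum_{j<t}Q_j\prod_{i<j}(z_n-\lambda_i)\;+\;R\prod_{i<t}(z_n-\lambda_i),
\end{equation}
with $Q_j\in\C[z_0,\vecy]_{d-j}$ and $R\in\C[z_0,\ldots,z_n]_{d-t}$.

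Fix $j<t$ and $\Lambda\in\Gamma_j$. We show that $Q_0,\ldots,Q_j$ vanish on $\Lambda$, in this order. Let $s\le j$, and suppose that $Q_0,\ldots,Q_{s-1}$ do. Substitute $z_n=\lambda_s$ in \eqref{eq:newton} and restrict to $\Lambda$. The left side becomes zero, because the graph of $\lambda_s$ over $\Lambda$ belongs to $\Gamma$. The right side becomes $Q_s\prod_{i<s}(\lambda_s-\lambda_i)$. Each factor $\lambda_s-\lambda_i$ is a nonzero polynomial on $\Lambda$, so $Q_s$ vanishes on $\Lambda$.

Thus $Q_j$ vanishes on all planes of $\Gamma_j$, and therefore $\varphi_j(Q_j|_{z_0=0})=0$. Setting $z_0=0$ in \eqref{eq:newton} turns each $z_n-\lambda_i$ into $h_i$, so
\[
\varphi\bigl(P|_{z_0=0}\bigr)=\sum_{j<t}\varphi_j\bigl(Q_j|_{z_0=0}\bigr)+\varphi\bigl(h_0\cdots h_{t-1}\,R|_{z_0=0}\bigr)=0.\qedhere
\]
\end{proof}

It remains to pick points on the planes and to choose $q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
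Let $\Gamma$ be the set of planes that Lemma~\ref{lem:planes} provides for $\varphi_f$. Pick $d+1$ pairwise linearly independent vectors in each plane, and let $H\subset\C^n$ be the set obtained from all these vectors by deleting the coordinate $z_0$. Suppose that $P\in\C[\vecz]_d$ vanishes on $H$, and view it as a form in $z_0,\ldots,z_n$ that does not involve $z_0$. Its restriction to a plane of $\Gamma$ is a binary form of degree $d$ with $d+1$ projective zeros, and so is zero. Hence $\varphi_f(P)=0$, and Lemma~\ref{lem:apolarity} gives
\[
\WR(f)\le|H|\le(d+1)\cdot B(n,r).
\]
Write $q=e^{-\delta}$ with $\delta>0$. Then
\[
\sum_{k\ge1}\ln\frac1{1-q^k}=\sum_{k\ge1}\sum_{s\ge1}\frac{q^{ks}}{s}=\sum_{s\ge1}\frac1{s\,(e^{s\delta}-1)}\le\sum_{s\ge1}\frac1{s^2\delta}<\frac2\delta .
\]
So $\ln B(n,r)<r\delta+4/\delta$, which equals $4\sqrt r$ for $\delta=2/\sqrt r$. This proves the first bound.

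For $r\ge2$ the second bound follows from the first, since $e^5<2^{10}$ gives
\[
(d+1)\cdot e^{4\sqrt r}\le d\cdot e^{5\sqrt r}\le d\cdot r^{10\sqrt r}.
\]
For $r=1$ we have $f=\lim_\nu\ell_\nu^d$. The linear forms $\ell_\nu$ are then bounded, so a subsequence converges to some $\ell$, and $f=\ell^d$ has Waring rank $1$.
\end{proof}

\begin{remark}
The square root has a simple source. Unwinding the induction, we choose for each $k<n$ a number $j_k$ of blocks of $k$ points to remove, subject to $\sum_k k\,j_k<r$. Such a choice is a partition of an integer smaller than $r$, and there are $e^{O(\sqrt r)}$ of those.
\end{remark}

\begin{remark}
Grouping the points of $H$ by the plane they came from writes $f$ as a sum of at most $e^{4\sqrt r}$ forms, each a polynomial in two linear forms. This number depends on neither $n$ nor $d$.
\end{remark}

\end{document}
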